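# The cusp anomalous dimension at any R-charge beyond the Bremsstrahlung order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cusped Wilson line of planar $\mathcal N=4$ SYM with $L$ scalars inserted at the cusp. For $L>0$ its anomalous dimension was known explicitly at finite coupling only to first order in the deviation $\phi-\theta$ from the BPS configuration. We reduce the Quantum Spectral Curve to a perturbed Riemann–Hilbert problem for orthogonal polynomials, and obtain a recursion that determines every order of this expansion. At second order we find a closed formula for arbitrary $L$, angle and 't Hooft coupling. It extends the curvature function to any R-charge and gives the leading double-wrapping term quadratic in $\cos\theta$ for every $L$. At $L=0$ it reproduces the known two-loop result and the three-loop curvature function.

## 1 Introduction

Integrability provides exact equations for many observables of planar $\mathcal N=4$ SYM, but explicit solutions valid at all couplings are rare. A useful source of them is the Maldacena–Wilson line with a cusp. It depends on a geometric angle $\phi$ and on the angle $\theta$ between the scalar couplings of the two rays. One can also insert $Z^L$ at the cusp, where $Z$ is a complex scalar orthogonal to both couplings. The resulting dimension $\Delta=L+\Gamma_L$ is described by a boundary TBA [1,2] and by a version [4] of the Quantum Spectral Curve (QSC) [3].

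The configuration is BPS at $\phi=\theta$. Near this locus we write

$$
\Gamma_L=\xi\,\gamma_1(\phi)+\xi^2\,\gamma_2(\phi)+O(\xi^3),\qquad \xi=\frac{\cos\theta-\cos\phi}{\sin\phi}. \tag{1.1}
$$

The coefficients also depend on $L$ and on $g=\sqrt\lambda/4\pi$.

The first coefficient is well understood. It was found for $L=0$ by localization [5], and for any $L$ at small angles from the TBA [6]. Gromov, Levkovich-Maslyuk and Sizov [7] obtained it for any $L$ and angle in terms of determinants of Bessel functions. Its classical limit was analysed in [8]. Giombi and Komatsu rederived it from localization in terms of orthogonal polynomials [9] and found non-planar corrections [10].

The second coefficient was computed at finite coupling in [4], but only for $L=0$. Its small-angle limit, the curvature function, is an input to the bootstrap of the Wilson line defect CFT [11]. For $L>0$, the analytic results beyond first order that we know of concern limits: the classical string [6], double wrapping as infinite sums over mirror bound states [12], and the ladders limit [13].

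In this paper we compute $\gamma_2$ for all $L$, $\phi$ and $g$, and give a recursion for all higher orders. To state the result, let

$$
u=g\left(x+\frac1x\right),\qquad w=g\left(x-\frac1x\right),\qquad \bar F(x)=F(-x).
$$

The symbol $\oint$ denotes the counterclockwise integral over $|x|=1$ **divided by $2\pi i$**. Define monic polynomials $\pi_n(w)$ by

$$
\oint dw\,\sinh(2\pi u)\,e^{2\phi w}\,\pi_n\pi_m=h_n\delta_{nm}, \tag{1.2}
$$

and set, for $|x|>1$,

$$
b_n=e^{\phi w}\pi_n(w),\qquad 
c_n=\frac{e^{-\phi w}}{h_n}\oint dw'\,\frac{\sinh(2\pi u')\,e^{2\phi w'}\pi_n(w')}{w-w'} . \tag{1.3}
$$

We drop the index when $n=L$, and write

$$
s=\tfrac12\,\partial_\phi\log h,\qquad Db=(\partial_\phi-s)\,b,\qquad Dc=(\partial_\phi+s)\,c . \tag{1.4}
$$

In this notation the result of [7] is $\gamma_1=s$; see section 5.3 of [9] for the equivalence. Our result is

$$
\boxed{\;\gamma_2=\big\langle bDc+cDb\,\big|\,bc\big\rangle_0-\big\langle cDc\,\big|\,b^2\big\rangle_{2\phi}+\big\langle bDb\,\big|\,\bar c^{\,2}\big\rangle_{2\phi}+\big\langle \bar b\,Dc-c\,\overline{Db}\,\big|\,b\bar c\big\rangle_{2\phi}\;} \tag{1.5}
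$$

where

$$
\langle F|G\rangle_\tau=\oint dw_1\oint u_2\,du_2\;F(x_1)\,G(x_2)\,K_\tau(u_1-u_2), \tag{1.6}
$$

$$
K_\tau(t)=\frac{\psi(1+it)+\psi(1-it)}{2}-\psi(1)+\frac12\int_0^\tau dv\,\cot\frac v2\,\left(e^{vt}-1\right), \tag{1.7}
$$

and $\psi$ is the digamma function.

The derivation has the same two inputs as the $L=0$ calculation of [4]: the cusp QSC itself, and the existence of a regular near-BPS expansion of its solution. We work at real $g$ and angles where $h_0,\dots,h_L\neq0$. This holds at small $g$, and hence generically.

Section 2 reduces the QSC to equations for two functions. In section 3 we solve them order by order and derive an exact formula for the energy, which we evaluate at second order in section 4. Section 5 treats the small-angle and weak coupling limits, with details in the appendices. We conclude in section 6.

## 2 QSC equations in the near-BPS limit

### 2.1 The equations

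Besides $\bar F$ we use the involution

$$
F^*(x)=F(-1/x),\qquad u^*=-u,\qquad w^*=w .
$$

It reverses the orientation of the unit circle, so

$$
\oint F\,dw=\frac12\oint (F-F^*)\,dw . \tag{2.1}
$$

Note also that $u\,du=w\,dw$, and that $w=u+O(1/u)$ at large $u$.

The cusp QSC [4] involves functions $\mathbf P_a=\sqrt u\,p_a$, $\mathbf Q_i=\sqrt u\,q_i$ and $Q_{a|i}$, with $a,i=1,\dots,4$. Writing $f^\pm=f(u\pm i/2)$, they obey

$$
Q^+_{a|i}-Q^-_{a|i}=u\,p_aq_i,\qquad 
q_i=p_4Q^+_{1|i}-p_3Q^+_{2|i}+p_2Q^+_{3|i}-p_1Q^+_{4|i}. \tag{2.2}
$$

The $p_a$ are analytic for $|x|\ge1$, and the $Q^+_{a|i}$ are analytic for $\operatorname{Im}u>-1$. In addition,

$$
\begin{gathered}
p_1=(-1)^{L+1}\bar p_2,\qquad p_4=(-1)^L\bar p_3,\qquad p_2\sim e^{-\theta u}u^{-L-1},\qquad p_3\sim e^{\theta u}u^{L+1},\\
q_{1,2}\sim e^{\pm\phi u}u^{\Delta},\qquad q_{3,4}\sim e^{\pm\phi u}u^{-\Delta},\qquad Q_{a|i}\sim u\,p_aq_i .
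\end{gathered}\tag{2.3}
$$

Here $\sim$ means equality at large $u$ up to a factor that is a series in $1/u$. The system is closed by the gluing conditions of [4], listed in eqs. (2.12)–(2.15) of [14]. In our notation they are

$$
q_1^*=q_1,\qquad q_2^*=q_2,\qquad q_3-q_3^*\propto\sinh(2\pi u)\,q_2,\qquad q_4-q_4^*\propto\sinh(2\pi u)\,q_1 . \tag{2.4}
$$

### 2.2 Reduction to two functions

Let $\delta=\phi-\theta$ and $0<\theta<\pi$. Near the BPS locus $p_2p_3=O(\delta)$, so we put

$$
p_3=B,\qquad p_2=-i\epsilon\,C,
$$

with a constant $\epsilon=O(\delta)$ to be fixed below. For a given $i$, define

$$
\Psi_C=-Q^+_{2|i},\quad \Psi_B=i\epsilon\, Q^+_{3|i},\quad \Psi_{\bar C}=(-1)^LQ^+_{1|i},\quad \Psi_{\bar B}=(-1)^Li\epsilon\, Q^+_{4|i}.
$$

Then (2.2) becomes

$$
q_i=B\Psi_C-C\Psi_B+\bar B\Psi_{\bar C}-\bar C\Psi_{\bar B},\qquad \Psi_F(u)-\Psi_F(u-i)=i\epsilon\,uFq_i . \tag{2.5}
$$

By a regular near-BPS expansion we mean the following (cf. section 3.1 of [4]).

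- With suitable normalizations, $B$, $C$, $q_i$ and $\Psi_F$ are power series in $\delta$ at fixed $u$.
- Their large-$u$ series may be expanded in $\delta$ term by term.
- At $\delta=0$ the four solutions of (2.5) remain independent, with $C\sim e^{-\theta u}u^{-L-1}$ and $q_{1,2}\sim e^{\pm\theta u}u^L$.

At each order, the source in (2.5) is then a function $f$ analytic in the upper half-plane. Its large-$u$ expansion is $e^{\tau u}$ times a descending series in integer powers of $u$, with coefficients polynomial in $\log u$. Only $\tau=0,\pm2\theta$ occur.

Let $Sf$ be the solution of

$$
Sf(u)-Sf(u-i)=if(u)
$$

with an expansion of the same type. It equals $-i\sum_{n\ge1}f(u+in)$, with the divergent tail subtracted by the Euler–Maclaurin formula. It is unique for $\tau=\pm2\theta$. For $\tau=0$ we make it unique by requiring that its expansion has no constant term. Define

$$
\mathcal N[f]=B\,S[uCf]-C\,S[uBf]+\bar B\,S[u\bar Cf]-\bar C\,S[u\bar Bf]. \tag{2.6}
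$$

Integration constants can enter (2.5) only where $\tau=0$. Hence $q_1-\epsilon\mathcal N[q_1]$ is a constant linear combination of $B$ and $\bar C$. The operator $\mathcal N$ is invariant under $B\to B+\mathrm{const}\cdot\bar C$, so we may take this combination to be $B$. We denote $q_1$ in this normalization by $q$.

For $q_2$ and $q_4$ the corresponding combinations involve $C$ and $\bar B$. The one for $q_2$ contains $\bar B$ already at $\delta=0$. There is therefore a linear combination $y$ of $q_4$ and $q_2$ for which it is exactly $C$. Since $q_2^*=q_2$, the function $y$ is glued in the same way as $q_4$. We arrive at

$$
\boxed{\;q=B+\epsilon\,\mathcal N[q],\qquad y=C+\epsilon\,\mathcal N[y],\qquad q^*=q,\qquad y-y^*=\alpha\sinh(2\pi u)\,q\;} \tag{2.7}
$$

with a constant $\alpha$.

Let $\Psi=1+\epsilon S[uCq]$ be the component $\Psi_C$ of the solution $q$. By (2.3), $\Psi\sim e^{\delta u}u^{\Gamma_L}$. We can still rescale $B$ and $C$ independently, at the cost of rescaling $\epsilon$ and $\alpha$. We use this to impose

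$$
C=e^{-\theta w}w^{-L-1}\big(1+O(1/w)\big),\qquad q/\Psi=e^{\theta w}w^{L}\big(1+O(1/w)\big). \tag{2.8}
$$

Define $m$ by $uCq/\Psi=1+m/u+\dots$. Dividing the difference equation for $\Psi$ by $\Psi$ gives

$$
1-i\epsilon\,\frac{uCq}{\Psi}=\frac{\Psi(u-i)}{\Psi(u)}=e^{-i\delta}\left(1-\frac{i\Gamma_L}{u}+\dots\right).
$$

Comparing the first two terms, we obtain the exact relations

$$
\epsilon=i\left(e^{-i\delta}-1\right),\qquad \Gamma_L=i\left(1-e^{i\delta}\right)m . \tag{2.9}
$$

## 3 Solving the QSC to all orders

Iterative solutions of the QSC by repeated summation are standard [4,15]. The useful feature of (2.7) is that the linear problem at every step is the Riemann–Hilbert problem of Fokas, Its and Kitaev [16] for the polynomials (1.2). This allows us to treat all $L$ at once. In sections 3 and 4, the quantities (1.2)–(1.4) are taken at the angle $\theta$.

### 3.1 Leading order

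The map $x\mapsto w$ sends $|x|>1$ to the complement of $[-2ig,2ig]$, and $*$ exchanges the two sides of this segment. For $F$ analytic near $|x|=1$, define

$$
\mathcal C_{\pm}F=e^{\pm\theta w}\oint dw'\,\frac{e^{\mp\theta w'}F(x')}{w-w'} .
$$

This function is analytic for $|x|\geq1$ and is $O(e^{\pm\theta w}/w)$ at infinity. The difference $F-\mathcal C_\pm F$ is $*$-invariant. We will also use Liouville's theorem in the following form: a $*$-invariant function that is analytic for $|x|\ge1$ and has power growth is a polynomial in $w$.

At $\epsilon=0$ we have $q=B$ and $y=C$. By (2.7) and (2.8), $e^{-\theta w}B$ is a monic polynomial of degree $L$. Using (2.1), for $0\le j\le L$,

$$
\delta_{jL}=\oint w^je^{\theta w}C\,dw=\frac\alpha2\oint \sinh(2\pi u)\,w^je^{\theta w}B\,dw .
$$

Hence $B=b$, $\alpha=2/h$ and $C=c$. This is the solution of [7], in the form found in [9]. For all $j\le L$ we have

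$$
c_j-c_j^*=\frac{2}{h_j}\sinh(2\pi u)\,b_j,\qquad \oint c_jb_l\,dw=\delta_{jl}. \tag{3.1}
$$

Since $\partial_\theta\pi_L$ has degree less than $L$, we also have $\partial_\theta h=2\oint w\sinh(2\pi u)\,b^2\,dw$. Thus at leading order

$$
m=\oint w\,bc\,dw=s, \tag{3.2}
$$

which reproduces $\gamma_1=s$.

### 3.2 Higher orders

Put $U=\epsilon\mathcal N[q]$, $V=\epsilon\mathcal N[y]$ and $a=\alpha h/2$. A superscript $(n)$ denotes the coefficient of $\epsilon^n$. Suppose that the solution is known through order $n-1$, with $n\geq1$. Then $U^{(n)}$ and $V^{(n)}$ are known.

By (2.7), $B^{(n)}+\mathcal C_+U^{(n)}$ is $*$-invariant. By (2.3) it is $O(e^{\theta w}w^{L+1})$. Therefore

$$
B^{(n)}=\sum_{j=0}^{L+1}t_j\,b_j-\mathcal C_+U^{(n)} \tag{3.3}
$$

with constants $t_j$. The same argument applied to $y$ gives

$$
C^{(n)}=\mathcal C_-\!\left[\frac{\sinh 2\pi u}{h}\,(aq)^{(n)}-V^{(n)}\right]. \tag{3.4}
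$$

The first condition in (2.8) says that $\oint b_jC^{(n)}dw=0$ for $j\le L$. We evaluate this integral using (2.1), (3.1) and $\oint c_j\,\mathcal C_+U^{(n)}dw=0$, and find

$$
t_j+a^{(n)}\delta_{jL}=\oint dw\left[\frac{h}{h_j}\,b_jV^{(n)}-c_j\Big(U^{(n)}+\sum_{l=1}^{n-1}a^{(l)}q^{(n-l)}\Big)\right],\qquad j\le L. \tag{3.5}
$$

Finally, $(q/\Psi)^{(n)}$ equals $B^{(n)}$ plus known terms. The second condition in (2.8) requires its coefficients at $e^{\theta w}w^{L+1}$ and $e^{\theta w}w^{L}$ to vanish. Since the $\pi_j$ are monic, this is a triangular system with unit diagonal for $t_{L+1}$ and $t_L$. Equation (3.5) then gives $a^{(n)}$ and the remaining $t_j$.

This completes the induction. **The regular near-BPS solution is unique, and each of its orders is given by finitely many sums $S$ and contour integrals.**

As a check, take $n=1$. The only known term of order $e^{\theta w}w^{L+1}$ is $-\bar c\,S[ub\bar b]\simeq e^{\theta w}w^{L+1}/(2L+2)$, so $t_{L+1}=-1/(2L+2)$. The product of the leading coefficients of $p_2$ and $p_3$ is then $i\delta^2/(2L+2)+O(\delta^3)$. This agrees with eq. (2.26) of [4].

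### 3.3 The energy

Write $[F]_{-1}$ for the coefficient of $1/w$ in the large-$w$ expansion of $F$. Let

$$
b=e^{\theta w}w^L\left(1+\frac{e_b}{w}+\dots\right),\qquad c=e^{-\theta w}w^{-L-1}\left(1+\frac{e_c}{w}+\dots\right).
$$

By (3.2), $s=e_b+e_c$. It follows that

$$
Db=e^{\theta w}w^{L+1}\left(1-\frac{e_c}{w}+\dots\right),\qquad Dc=-e^{-\theta w}w^{-L}\left(1-\frac{e_b}{w}+\dots\right). \tag{3.6}
$$

In particular $\oint bDc\,dw=\oint cDb\,dw=0$. The number $m$ is the sum of the two subleading coefficients in (2.8), so (3.6) gives

$$
m=s+\big[\,Db\;C-Dc\;q/\Psi\,\big]_{-1}. \tag{3.7}
$$

The pair $(Db,Dc)$ obeys the same gluing conditions as $(b,c)$. Indeed, differentiating (3.1) gives

$$
(Db)^*=Db,\qquad Dc-(Dc)^*=\frac2h\sinh(2\pi u)\,Db .
$$

Together with (2.7), this shows that $a\,Dc\;q-Db\;y$ is $*$-invariant, so its integral vanishes. We use this to eliminate $[Db\;C-Dc\;B]_{-1}=\oint(Db\;C-Dc\;B)\,dw$ from (3.7):

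$$
\boxed{\;m=s+\oint\big(Dc\;U-Db\;V\big)\,dw-\big[Dc\,(q/\Psi-B)\big]_{-1}+(a-1)\oint Dc\;q\,dw\;} \tag{3.8}
$$

At order $\epsilon^n$ the right-hand side involves the solution only through order $n-1$. The second order of $\Gamma_L$ therefore needs nothing beyond $b$ and $c$, and the third order needs one step of the recursion.

## 4 The second order

Setting $B=b$ and $C=c$ in $\mathcal N$, we read off from (3.8)

$$
m^{(1)}=\oint\big(Dc\;\mathcal N[b]-Db\;\mathcal N[c]\big)\,dw-\big[Dc\;R\big]_{-1},\qquad R=\mathcal N[b]-b\,S[ubc]. \tag{4.1}
$$

By (2.9), $\Gamma_L=\delta s+\delta^2(m^{(1)}+is/2)+O(\delta^3)$. Both $\Gamma_L$ and $s$ are real, so we only need $\operatorname{Re}m^{(1)}$.

The integrand in (4.1) is a sum of seven terms $F\,S[uG]$, in which $G$ carries the exponential $e^{\tau u}$:

| term | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $F$ | $bDc+cDb$ | $-cDc$ | $-bDb$ | $\bar bDc$ | $\bar cDb$ | $-\bar cDc$ | $-\bar bDb$ |
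| $G$ | $bc$ | $b^2$ | $c^2$ | $b\bar c$ | $\bar bc$ | $b\bar b$ | $c\bar c$ |
| $\tau$ | $0$ | $2\theta$ | $-2\theta$ | $2\theta$ | $-2\theta$ | $0$ | $0$ |

Terms 2, 4 and 6 add up to $Dc\,R$. We split $uG=(uG)_++(uG)_-$, where $(uG)_+$ is $e^{\tau u}$ times a polynomial in $u$, and

$$
(uG)_-=\oint u'\,du'\,\frac{e^{\tau(u-u')}\,G(x')}{u-u'} . \tag{4.2}
$$

### 4.1 Contributions from infinity

We first collect the integrals of $F\,S(uG)_+$ together with the whole of $-[Dc\,R]_{-1}$. The function $S(uG)_+$ is entire, so $\oint F\,S(uG)_+\,dw=[F\,S(uG)_+]_{-1}$.

For terms 2, 4 and 6, these integrals cancel against the same pieces of $[Dc\,R]_{-1}$. For terms 3 and 7, $(uG)_+=0$. For term 6, $(uG)_-=0$, since $b\bar b$ is a polynomial in $w^2=u^2-4g^2$. For term 2, $F\,S(uG)_-=O(w^{-2L-2})$ has no residue. Three contributions remain.

To evaluate them, define $\nu$ by

$$
u\bar bc=(-1)^Le^{-2\theta u}\left(1+\frac\nu u+\dots\right),\qquad\text{so that}\qquad ub\bar c=-(-1)^Le^{2\theta u}\left(1-\frac\nu u+\dots\right).
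$$

We also use $Se^{\tau u}=\sigma(\tau)e^{\tau u}$, where $\sigma(\tau)=\frac12\cot\frac\tau2+\frac i2$.

- In term 1, $S(ubc)_+=S1=u$ and $F=\partial_\theta(bc)=\partial_\theta s/w^2+\dots$. This gives $\partial_\theta s$.
- In term 5, $S(u\bar bc)_+=(-1)^L\sigma(-2\theta)e^{-2\theta u}$ and $F=-(-1)^Le^{2\theta u}\big(1-\frac{s+\nu}{u}+\dots\big)$. This gives $(s+\nu)\,\sigma(-2\theta)$.
- In term 4 of $-[Dc\,R]_{-1}$, we have $S(ub\bar c)_-\simeq(-1)^L\nu\,\sigma(2\theta)\,e^{2\theta u}/u$ and $F\simeq-(-1)^Le^{-2\theta u}$. This gives $\nu\,\sigma(2\theta)$.

The constant $\nu$ is real and drops out of the real part of the sum, which equals

$$
\partial_\theta s-\frac s2\cot\theta . \tag{4.3}
$$

Since $\xi=\delta-\frac12\delta^2\cot\theta+O(\delta^3)$, this is exactly the $\delta^2$ coefficient of $\xi\,s(\phi)$. By (1.1), $\gamma_2$ is therefore the real part of the remaining integrals $\oint F\,S(uG)_-\,dw$.

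### 4.2 Contributions from the cut

Applying $S$ to (4.2) produces the kernel

$$
-i\sum_{n\ge1}\frac{e^{\tau(t+in)}}{t+in},\qquad t=u-u', \tag{4.4}
$$

defined up to an additive constant when $\tau=0$.

Additive constants in the kernel do not contribute. In terms 1, 3 and 7 we have $\oint F\,dw=0$, by (3.6) or by $*$-invariance. In terms 2 and 6 we have $\oint uG\,du=0$ by $*$-invariance. In terms 4 and 5, $G-G^*=\mp\frac2h\sinh(2\pi u)\,b\bar b$ is entire in $u$, so (2.1) again gives $\oint uG\,du=0$.

All the functions $F$ and $G$ have real Laurent coefficients in $x$, and $t$ is real on the contours. Taking the real part thus replaces (4.4) by its real part. We subtract the value at $t=0$, which makes the kernel continuous at $\tau=0$. There it equals

$$
\sum_{n\ge1}\left(\frac1n-\frac{n}{n^2+t^2}\right)=\operatorname{Re}\psi(1+it)-\psi(1).
$$

Its $\tau$-derivative, with the sum understood in the Abel sense, is

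$$
(e^{\tau t}-1)\sum_{n\geq1}\sin n\tau=\frac12(e^{\tau t}-1)\cot\frac\tau2 .
$$

So the kernel is $K_\tau$ of (1.7), and $\gamma_2$ is the sum of the seven brackets $\langle F|G\rangle_\tau$.

Term 6 vanishes because $(uG)_-=0$. In term 7 both $c\bar c$ and $K_0$ are even, so the $u_2$ integral is even in $u_1$. The $w_1$ integrand is then $*$-invariant, and this term also vanishes.

Finally, $K_{-\tau}(-t)=K_\tau(t)$. Substituting $x\to-x$ in both integrals gives

$$
\langle F|G\rangle_{-\tau}=-\langle\bar F|\bar G\rangle_\tau . \tag{4.5}
$$

This combines terms 4 and 5 into the last bracket of (1.5). It also turns term 3 into $\langle\overline{bDb}\,|\,\bar c^{\,2}\rangle_{2\theta}$. There the substitution $x_1\to1/x_1$ removes the bar from $bDb$, because $bDb$ is $*$-invariant.

Replacing $\theta$ by $\phi$ in these brackets changes $\Gamma_L$ only at order $\delta^3$. This establishes (1.5).

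## 5 Small angle and weak coupling limits

### 5.1 Small angle

The kernel (1.7) is analytic at $\tau=0$, so $\gamma_2$ contains no $\log\phi$ terms. Under $\phi\to-\phi$,

$$
b\to(-1)^L\bar b,\qquad c\to-(-1)^L\bar c,\qquad Db\to-(-1)^L\overline{Db},\qquad Dc\to(-1)^L\overline{Dc}.
$$

With (4.5), this shows that $\gamma_2$ is even in $\phi$.

At $\phi=0$ the same relations make the first and last brackets of (1.5) cancel. The other two vanish, because $b^2u\,du$ and $bDb\,dw$ are then polynomial differentials in $u$. Hence $\gamma_2=O(\phi^2)$ for all $L$ and $g$. This is a finite-coupling test of (1.5): $\xi^2$ has a double pole at $\phi=0$, where the energy must be finite.

The curvature function at R-charge $L$ is

$$
\mathbb C_L(g)=\lim_{\phi\to0}\frac{\gamma_2}{\phi^2}. \tag{5.1}
$$

It multiplies $(1-\cos\theta)^2$ in the $\phi\to0$ limit of (1.1).

### 5.2 Weak coupling at any $L$

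Write the four terms of (1.5), including their signs, as $\langle F_j|G_j\rangle$ with $j=1,\dots,4$. In particular $F_2=-cDc$. Set $\tau=2\phi$ and define

$$
\hat F(v)=\oint F\,e^{vu}\,dw,\qquad \check G(v)=\oint G\,e^{-vu}\,u\,du,\qquad A=\hat F_1\check G_1,\qquad \Pi=\sum_{j=2}^4\hat F_j\check G_j .
$$

Section 4.2 showed that $A(0)=\Pi(0)=0$. The integral representation of $\psi$ then gives, at any coupling,

$$
\gamma_2=\frac12\int_0^\tau dv\,\cot\frac v2\;\Pi(v)+\mathcal Z[A+\Pi],\qquad 
\mathcal Z[f]=-\int_0^\infty dt\,\frac{f(it)+f(-it)}{2(e^t-1)} . \tag{5.2}
$$

For $n\ge1$ we have $\mathcal Z[v^{2n}]=(-1)^{n+1}(2n)!\,\zeta_{2n+1}$. Odd powers give zero.

Let $\kappa=2\pi u/\sinh 2\pi u$, and define two polynomials

$$
\beta(v)=\operatorname*{Res}_{u=0}\frac{\kappa\,e^{vu}}{u^{2L+2}}=\frac{(4\pi)^{2L+1}}{(2L+1)!}\,\mathsf B_{2L+1}\!\left(\frac12+\frac v{4\pi}\right),\qquad 
\eta(v)=\operatorname*{Res}_{u=0}\frac{\kappa^2e^{vu}}{u^{2L+3}},
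$$

where $\mathsf B_n$ are the Bernoulli polynomials. In appendix A we show that $s=(-g^2)^{L+1}\beta(\tau)+O(g^{2L+4})$, which is the Lüscher term of [1,2]. We also show that, up to $O(g^{4L+6})$,

$$
\begin{aligned}
A&=2g^{4L+4}\,\beta(v+\tau)\big[\beta(v-\tau)+\beta(\tau)\big],\\
\Pi&=2g^{4L+4}\left\{\frac{(v-\tau)^{2L}}{(2L)!}\big[\eta(v+\tau)-\eta(v-\tau)-v\beta(\tau)\big]-\beta(v)^2\right\}.
\end{aligned}\tag{5.3}
$$

Thus $\gamma_2$ starts at the double-wrapping order $g^{4L+4}$ for every $L$, as the TBA requires [12]. Equations (5.2) and (5.3) give its leading coefficient as one integral of a polynomial times a cotangent, plus odd zeta values.

According to eqs. (3.16), (3.27), (3.32) and section 4 of [12], the single- and double-wrapping terms are at most quadratic in $\cos\theta$, and triple wrapping starts at order $g^{6L+6}$. With this counting, the two terms in (1.1) give the complete $\Gamma_L$ at arbitrary angles through $3L+2$ loops.

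### 5.3 The $L=0$ case

Here $\beta=v$ and $\eta=v^2/2+\mathrm{const}$. So at leading order $A=2g^4v(v+\tau)$ and $\Pi=2g^4v(\tau-v)$. Adding the next order from appendix B, we get

$$
\begin{aligned}
\gamma_2={}&g^4\int_0^\tau dv\,v(\tau-v)\cot\frac v2-6\zeta_3\tau^2g^6\\
&-\frac{g^6}2\int_0^\tau dv\,\cot\frac v2\left[2v^4-5\tau v^3+4\tau^2v^2+\frac43\tau(\pi^2-\tau^2)v\right]+O(g^8).
\end{aligned}\tag{5.4}
$$

The $g^4$ term has a double zero at $\phi=0$, and its second $\phi$-derivative is $8g^4\phi\cot\phi$. This is the two-loop gauge theory result [17], as characterized in eq. (1.8) of [12], where the coupling is twice ours.

At small angle, (5.4) gives

$$
\mathbb C_0=4g^4-\left(24\zeta_3+\frac{16\pi^2}{3}\right)g^6+O(g^8),
$$

in agreement with the known curvature function [4,11].

### 5.4 The $L=1$ case

Now $\beta=v(v^2-4\pi^2)/6$ and $\eta=v^4/24-2\pi^2v^2/3+\mathrm{const}$. At leading order $\Pi=g^8\Pi_1$, with

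$$
\Pi_1(v)=\frac{\tau v}{6}(v-\tau)^2\left(2v^2+\tau^2-12\pi^2\right)-\frac{v^2}{18}\left(v^2-4\pi^2\right)^2 .
$$

The even part of $A+\Pi$ is $g^8\tau^2\left(\frac{10\pi^2}{3}v^2-\frac56v^4\right)$. The four-loop result is therefore

$$
\gamma_2=g^8\left[20\tau^2\left(\zeta_5+\frac{\pi^2}{3}\zeta_3\right)+\frac12\int_0^\tau dv\,\cot\frac v2\;\Pi_1(v)\right]+O(g^{10}), \tag{5.5}
$$

$$
\mathbb C_1=\left(80\zeta_5+\frac{80\pi^2}{3}\zeta_3-\frac{16\pi^4}{9}\right)g^8+O(g^{10}). \tag{5.6}
$$

The two terms in (5.5) cancel at $\phi=\pi$. At $\tau=2\pi$, the part of $\Pi_1(2\pi r)$ that is odd under $r\to1-r$ equals $(2\pi)^6\big(\frac16\mathsf B_5(r)-\frac5{18}\mathsf B_3(r)\big)$. The cancellation then follows from

$$
\int_0^1\mathsf B_{2n+1}(r)\cot\pi r\,dr=(-1)^{n+1}\frac{2\,(2n+1)!}{(2\pi)^{2n+1}}\,\zeta_{2n+1}.
$$

So at this order the energy has no double pole for antiparallel lines, just as at two loops for $L=0$.

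## 6 Conclusions

We have extended the near-BPS solution of [7] beyond the first order in $\phi-\theta$, keeping the R-charge, the angle and the coupling arbitrary. The recursion of section 3.2, together with (2.9) and (3.8), fixes every order. The second order is given in closed form by (1.5), in terms of the same orthogonal polynomials as the first.

Several questions remain open. We treated the near-BPS expansion as a formal series and did not study its convergence. We have not reduced the third order to a form as compact as (1.5). At $L=0$ we compared with known perturbative results, but did not transform (1.5) into the integral representation of [4].

It would be interesting to expand (1.5) at large $g$ with $L/g$ fixed and compare with the classical string [6,8]. One may also expect $\mathbb C_L$ to constrain integrated correlators on the straight line in the presence of $Z^L$, as $\mathbb C_0$ does in the vacuum [11].

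## Appendix A. Weak coupling expansion at any $L$

We use Szegő's approximation to orthogonal polynomials [18]. Let $J=L+1$ and $\Lambda=(-g^2)^J$. Factorize

$$
\frac1\kappa=n_\circ\,d(x)\,d(1/x),
$$

where $d$ is even, analytic and non-zero for $|x|\ge1$, with $d(\infty)=1$, and $n_\circ=1+O(g^2)$. Put

$$
c_\circ=\frac{e^{-\phi u}\,d(x)}{(gx)^J},\qquad b_\circ=\frac1u\left(\frac1{c_\circ}-\frac1{c_\circ^*}\right),\qquad h_\circ=-4\pi n_\circ\Lambda .
$$

Since $c_\circ c_\circ^*=1/(n_\circ\Lambda\kappa)$, these functions satisfy $c_\circ-c_\circ^*=\frac2{h_\circ}\sinh(2\pi u)\,b_\circ$. Also, $c_\circ$ has the same leading asymptotics as $c$. As in section 3.1, it follows that $e^{-\phi w}b_\circ/h_\circ$ and $\pi_L/h$ have the same moments against $1,w,\dots,w^L$ in the measure (1.2).

**Error estimate.** Expand $e^{2\phi g/x}/d(x)=\sum_{l\ge0}d_lx^{-l}$, where $d_l=O(g^l)$. Then

$$
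e^{-\phi w}b_\circ=g^J\sum_{l\ge0}d_l\,\frac{x^{J-l}-(-1/x)^{J-l}}{u}.
$$

The terms with $l\le2J$ form a polynomial in $w$ of degree at most $L$. At fixed $x$, the remainder is of relative order $g^{2J+1}$.

As $g\to0$, the normalized measure (1.2) in the variable $w/g$ tends to the Chebyshev measure of the second kind, whose Gram matrices are non-degenerate. Hence $b/h=b_\circ/h_\circ$ up to relative order $g^{2J+1}$, on a fixed annulus around $|x|=1$. Applying the Cauchy transform (1.3) gives $c=c_\circ$ to the same accuracy. The estimates are locally uniform in complex $\phi$, so they can be differentiated in $\phi$.

**Bilinear combinations.** Let $X=-c_\circ/c_\circ^*=-n_\circ\Lambda\kappa\,c_\circ^2$. Note that $\partial_\phi c_\circ=-uc_\circ$ and $Db=h(\partial_\phi+s)(b/h)$. Up to a common factor $h/h_\circ$ and errors $O(g^{2J+1})$, we find

$$
\begin{aligned}
u\,bc&=1+X, & uF_1&=-2uX+2s(1+X),\\
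u\,\bar bc&=(-1)^L\left(e^{-\tau u}+e^{\tau u}X\right), & uF_4&=-2(-1)^Lu\,e^{\tau u}X .
\end{aligned}
$$

We integrate these using $dw/u=du/w=dx/x$, and move the contour for the explicit terms to $|u|=1/4$. There, up to relative order $g^2$,

$$
w=u,\qquad c_\circ=e^{-\phi u}u^{-J},\qquad X=-\Lambda\,\kappa\,e^{-\tau u}u^{-2J}.
$$

The integrals become residues at $u=0$. The condition $\oint bc\,dw=1$ gives $h/h_\circ=1+O(g^{2J})$. Since $\beta$ is odd, at leading order

$$
\begin{gathered}
\check G_1=\Lambda\beta(v+\tau),\qquad s=\check G_1(0)=\Lambda\beta(\tau),\qquad \hat F_1=2\Lambda\big[\beta(v-\tau)+\beta(\tau)\big],\\
\hat F_4=-2g^{2J}\beta(v),\qquad \check G_4=g^{2J}\beta(v),\qquad \hat F_2=\check G_3=\frac{(v-\tau)^{2L}}{(2L)!}.
\end{gathered}
$$

The transforms $\check G_2$ and $\hat F_3$ are much smaller, so we first rewrite them exactly. The functions $\cosh vu$ and $\sinh vu/\sinh2\pi u$ are $*$-invariant and regular near the cut. Then (2.1) and the gluing of $c$ and $Dc$ give

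$$
\check G_2=-h\oint bc\,\frac{\sinh vu}{\sinh2\pi u}\,u\,du,\qquad \hat F_3=\frac h2\oint F_1\,\frac{\sinh vu}{\sinh2\pi u}\,dw .
$$

Inserting the expressions above, and using that $\eta$ is even, we obtain at leading order

$$
\check G_2=\Lambda^2\big[\eta(v+\tau)-\eta(v-\tau)\big],\qquad \hat F_3=\check G_2-2\Lambda^2v\,\beta(\tau).
$$

All the transforms are even in $g$, so the corrections are of relative order $g^2$. Multiplying them in pairs gives (5.3).

## Appendix B. Three loops at $L=0$

Let $k=2\pi^2/3$ and $z=gx$. For $L=0$ we have $b=e^{\phi w}$, and (1.3) gives, at fixed $z$,

$$
e^{\phi w}c=\frac1z+\frac s{z^2}+\frac{g^4(k+\tau^2/2)}{z^3}+O(g^6),\qquad s=-g^2\tau+g^4\left(k\tau-\frac{\tau^3}6\right)+O(g^6).
$$

We expand at fixed $u$, using $z=u-g^2/u-g^4/u^3-2g^6/u^5-\dots$ and $w=2z-u$. Taking residues at $u=0$ gives, to the orders needed,

$$
\begin{aligned}
\hat F_1&=-2g^2v+g^4\left[(2k-\tau^2)v+\tau v^2-\tfrac43v^3\right],\\
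\check G_1&=s-g^2v-g^4\left[(k+\tfrac12\tau^2)v+\tau v^2+\tfrac13v^3\right],\\
\hat F_2&=1+g^2(v-\tau)(2v-\tau),\qquad \check G_2=2g^4\tau v+\tfrac23g^6\tau v(v^2-\tau^2),\\
\hat F_3&=\tfrac13g^6\tau v(v^2-6k),\qquad \check G_3=1,\\
\hat F_4&=-2g^2v+g^4\left[(2k+\tau^2)v-\tfrac43v^3\right],\qquad \check G_4=g^2v+g^4\left[(k-\tfrac12\tau^2)v+\tfrac13v^3\right].
\end{aligned}
$$

The $g^6$ coefficient of $\Pi$ is

$$
-2v^4+5\tau v^3-4\tau^2v^2+\tfrac43\tau^3v-2k\tau v .
$$

The even part of the $g^6$ coefficient of $A$ is $2v^4+\tau^2v^2$. Hence $\mathcal Z[A+\Pi]=-6\zeta_3\tau^2g^6$ at this order, and (5.4) follows.
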